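\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\Cong}{\operatorname{cong}}
\newcommand{\Ex}{\mathbb{E}}

\title{Optimal Oblivious Routing with Random Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi, Kim, Leighton, and R\"acke (STOC 2005) asked how well one can
route obliviously in a directed network whose demands are independent and have
known distributions. They showed that the competitive ratio attainable with
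high probability lies between $\Omega(\log n/\log\log n)$ and $O(\log^{2}n)$.
We close this gap. With $m$ edges and failure probability $\delta$, a ratio of
$(1+o(1))L/\ln L$ is attainable, where $L=\ln(m/\delta)$. This is optimal,
including the leading constant, whenever $L\le m^{1/4}$. The routing tables are
computed in deterministic polynomial time, by adapting the best response
dynamics that Emek, Kutten, Lavi, and Shi (ESA 2019) devised for Bayesian
network design.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A sender in a large network knows how much traffic she has to deliver, but she
seldom knows what everybody else is sending at that moment. What she may have
instead is statistics. Can statistics take the place of coordination? Can they
do so on almost every day, including the quiet days on which a central planner
would do exceptionally well?

Hajiaghayi, Kim, Leighton, and R\"acke~\cite{HKLR05} formalized these questions
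as \emph{oblivious routing with random demands}. The demands of the
source--destination pairs are drawn independently from known distributions.
Each pair sees only its own demand and routes it according to a table prepared
in advance. With high probability, the resulting congestion should be close to
the optimal congestion \emph{of the demands that were actually drawn}. For
directed graphs on $n$ vertices, they proved an upper bound of $O(\log^{2}n)$
and a lower bound of $\Omega(\log n/\log\log n)$ on the ratio. As far as we
know, neither bound has been improved since.

Our main contribution is an algorithm that meets the lower bound. It builds on
an idea of Emek, Kutten, Lavi, and Shi~\cite{EKLS19}: let the agents play an
artificial Bayesian game whose costs can be evaluated from expected loads,
simulate approximate best responses, and use smoothness to compare the outcome
with the full information optimum. That paper bounds a ratio of expectations
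for polynomial costs. We show that if the players are allowed to
\emph{abstain}, the method leads to an optimal guarantee for congestion that
holds realization by realization.

\subsection{Model}
\label{sec:model}
Section~\ref{sec:routing} presents the routing problem of~\cite{HKLR05}, and
Section~\ref{sec:general} presents the abstraction in which we solve it.

\subsubsection{Special Case: Routing with Random Demands}
\label{sec:routing}
Let $G=(V,E)$ be a directed or undirected graph with $n$ vertices, $m$ edges,
and capacities $c_{e}>0$. Each agent $i\in[N]$ has two distinct terminals
$u_{i},v_{i}$, joined by at least one path, and a demand $d_{i}\ge0$. In the
\emph{splittable} variant, which is the one studied in~\cite{HKLR05}, she
divides $d_{i}$ units of flow among the simple $(u_{i},v_{i})$-paths. In the
\emph{unsplittable} variant she must use one path. The \emph{congestion} is the
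maximum over $e\in E$ of the total flow on $e$ divided by $c_{e}$. Its minimum
for the demand vector $d$, in the variant at hand, is denoted by $\OPT(d)$.

\paragraph{Random Demands}
The demands are independent random variables with arbitrary known
distributions. A \emph{strategy} $s_{i}$ assigns a flow to every value of
$d_{i}$. As in~\cite{HKLR05}, the choice of paths may depend on the agent's own
demand, but on no other demand. We write $\Cong(s,d)$ for the congestion
produced by the \emph{profile} $s=(s_{1},\dots,s_{N})$.

\paragraph{Competitive Ratio}
A profile $s$ is \emph{$(\beta,\delta)$-competitive} if
\[
\Pr\big[\Cong(s,d)>\beta\cdot\OPT(d)\big]\;\le\;\delta\,.
\]
Throughout, $0<\delta\le1/2$ and $L=\ln(m/\delta)$. Asymptotic notation refers
to $L\to\infty$ and is uniform over all instances.

\begin{theorem}\label{thm:routing}
The following hold in both the splittable and the unsplittable variant.
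\begin{enumerate}
\item[(a)] Every instance has a deterministic profile that is
$\big((1+o(1))L/\ln L,\ \delta\big)$-competitive. If the distributions are
given as finite lists, it can be computed deterministically in time polynomial
in the input size and $\log(1/\delta)$.
\item[(b)] If $m$ is sufficiently large and $L\le m^{1/4}$, then there is a
directed instance with at most $m$ edges, unit capacities, and a single sink,
in which no profile, even a randomized one, is
$\big((1-o(1))L/\ln L,\ \delta\big)$-competitive.
\end{enumerate}
\end{theorem}

Taking $\delta=n^{-c}$ for any constant $c>0$ gives the ratio
$O(\log n/\log\log n)$, which settles the problem of~\cite{HKLR05}. It also
settles the order of the ratio in undirected graphs, where the known bounds
were $\Omega(\log n/\log\log n)$~\cite{HKLR06} and $O(\log n)$~\cite{Racke08}.

\subsubsection{Bayesian Congestion Minimization}
\label{sec:general}

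\paragraph{Types and Actions}
Now let $E$ be any set of $m$ \emph{resources}. Agent $i$ has a finite set
$T_{i}$ of \emph{types}. These sets are disjoint, and their union is
$\mathcal T$. The agent's type $t_{i}$ equals $\tau\in T_{i}$ with probability
$p(\tau)>0$, independently of the other agents. The \emph{mass} of a set of
types is the sum of their probabilities, that is, the expected number of agents
whose type falls in the set.

Each type $\tau$ has a nonempty compact set
$A^{\tau}\subseteq\mathbb R_{\ge0}^{E}$ of \emph{actions}. The \emph{size} of a
vector is $\|a\|=\max_{e}a(e)$. A profile $s$ selects an action
$s(\tau)\in A^{\tau}$ for every type, and $s_{i}$ is its restriction to
$T_{i}$. For $t=(t_{1},\dots,t_{N})$, put
\[
\Cong(s,t)=\Big\|\sum_{i}s(t_{i})\Big\|
\qquad\text{and}\qquad
\OPT(t)=\min_{a_{i}\in A^{t_{i}}}\Big\|\sum_{i}a_{i}\Big\|\,.
\]
Competitiveness is defined as before. Routing is the case in which $a(e)$ is
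the agent's flow on $e$ divided by $c_{e}$. The model also covers random
terminals, Steiner tree and forest requests, and jobs with random processing
times on unrelated machines.

The \emph{solo congestion} of a type is $w(\tau)=\min_{a\in A^{\tau}}\|a\|$. The
input includes numbers $0<w_{\min}\le w_{\max}$ such that every nonzero
$w(\tau)$ lies between them. In routing, one may take the least positive demand
divided by $\sum_{e}c_{e}$ and the largest demand divided by $\min_{e}c_{e}$.

\paragraph{Action Oracles}
We access the action sets through the oracles of~\cite{EKLS19}, extended by a
size bound. An \emph{action $\varrho$-oracle} receives a type $\tau$, a bound
$\theta\ge0$, and weights $y\in\mathbb R_{>0}^{E}$. If $A^{\tau}$ has no action
of size at most $\theta$, the oracle says so. Otherwise it returns such an
action whose weight $\langle y,a\rangle$ is within a factor $\varrho\ge1$ of
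the minimum among those actions.

Splittable routing has an oracle with $\varrho=1$: compute a minimum cost flow
with capacities $\theta c_{e}$ and costs $y(e)/c_{e}$. For an unsplittable
demand $d$, delete the edges with $d>\theta c_{e}$ and compute a shortest path.
The same deletion, followed by the algorithm of~\cite{AKR95}, gives
$\varrho=2$ for undirected Steiner forest requests.

\begin{theorem}\label{thm:main}
Fix a constant $\varrho$. Given an action $\varrho$-oracle, a deterministic
algorithm computes a $(\beta,\delta)$-competitive profile with
\[
\beta\;=\;\Big(1+O\Big(\frac{\ln\ln L}{\ln L}\Big)\Big)\frac{L}{\ln L}\,.
\]
The number of arithmetic operations and oracle calls is polynomial in $m$,
$|\mathcal T|$, $\log(w_{\max}/w_{\min})$, and $\log(1/\delta)$.
\end{theorem}

The ratio does not depend on the number of agents, the number of types, or the
range of the demands. The oracle's factor $\varrho$ affects only the lower
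order term, which we have not tried to optimize.

\subsection{Related Works}
\label{sec:related}
Our starting point is~\cite{EKLS19}, which extends the algorithm
of~\cite{EKLS18} to the Bayesian ignorance setting of Alon et
al.~\cite{AEFT12}. For resource costs that are sums of powers of the load, it
bounds the expected cost by a constant times $\Ex[\OPT]$. A ratio of
expectations does not yield the guarantee studied here. For example, add to any
instance an isolated edge that carries an enormous demand with probability
$1/2$. The ratio of expectations is then close to $1$, however badly the
original demands are routed. Section~\ref{sec:overview} explains which parts
of~\cite{EKLS19} carry over.

For adversarial demands, the optimal ratio of splittable oblivious routing in
undirected graphs is $\Theta(\log n)$~\cite{BL97,MMVW97,Racke08}. In directed
graphs it is $\Omega(\sqrt n)$~\cite{ACFKR03}, which was the motivation
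for~\cite{HKLR05}. Hajiaghayi, Kleinberg, Leighton, and R\"acke~\cite{HKLR06}
extended the lower bound for random demands to undirected graphs. They also
proved a bound of $\Omega(\sqrt{\log n})$ for undirected graphs with a single
sink; we do not determine the ratio in that special case. Semi-oblivious
routing~\cite{ZHR23} fixes only the candidate paths in advance and chooses the
rates with knowledge of all demands.

If the demands are deterministic, the unsplittable variant is ordinary
congestion minimization. There, randomized rounding gives an
$O(\log n/\log\log n)$-approximation~\cite{RT87,Raghavan88}, and in directed
graphs this is optimal under a standard complexity assumption~\cite{CGKT07}. By
Theorem~\ref{thm:routing}, agents who see only their own demands can achieve
the same order.

Stochastic load balancing and routing~\cite{KRT00,GKNS18,EGMMZ23} also deal
with independent random requests. In those problems a request is placed before
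its size is revealed, and the expected congestion is compared with that of the
best policy. The benchmark is not the optimum of the realized instance.

Several of our tools are borrowed. Deviating to the optimal action for a
resampled type profile comes from the Bayesian smoothness arguments of
Roughgarden~\cite{Roughgarden12} and Syrgkanis~\cite{Syrgkanis12}, and we claim
no novelty for averaging optimal solutions over the prior (see
also~\cite{HKLR05}). Fast convergence of best responses to good states is
studied in~\cite{AAEMS08,Roughgarden15}. Our potential is Raghavan's
pessimistic estimator~\cite{Raghavan88}. Admitting a request when it is cheap
under exponential prices goes back to online routing~\cite{AAP93,AAFPW97}.
Lemma~\ref{lem:suppressed} is an elementary form of the principle, familiar
from parallel repetition~\cite{Raz98}, that conditioning a product measure on
an event that is not too rare changes its marginals little. The lower bound
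uses a sparse relative of the two-layer network of~\cite{ACFKR03}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} defines the game and the notation, and
Section~\ref{sec:overview} describes the difficulties informally. The algorithm
appears in Section~\ref{sec:alg}. Section~\ref{sec:ratio} bounds its ratio,
assuming three properties of the best response dynamics that are proved in
Sections~\ref{sec:smooth} and~\ref{sec:potential}. Section~\ref{sec:lower}
proves the lower bound.

\section{Preliminaries}
\label{sec:prelim}
Let $\Lambda_{0}\ge3$ be an absolute integer constant such that
$x\ge\lceil\ln x\rceil^{7}$ for all $x\ge\Lambda_{0}$. Set
\[
\Lambda=\max\{\lceil\ln(6m/\delta)\rceil,\Lambda_{0}\},\qquad
\ell=\lceil\ln\Lambda\rceil,\qquad
\gamma=\frac{\Lambda}{\ell^{7}},\qquad
r=\frac{\Lambda}{\ell^{5}},\qquad
U=12\varrho\ell\Lambda\,.
\]
Then $\Lambda=L+O(1)$ and $\ell\ge2$, and
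\begin{equation}\label{eq:params}
1\le\gamma\le\Lambda,\qquad 1+\ln(1+\gamma)\le\ell,\qquad
2m\exp(-\Lambda)\le\delta/3\,.
\end{equation}
The \emph{scales} are $\theta_{k}=w_{\min}(1+1/\ell)^{k}$ for $k=0,1,\dots$. Let
$k_{\max}$ be the least index with $\theta_{k_{\max}}\ge Nw_{\max}$. Let $h$ be
the least integer with $(1+1/\ell)^{h}\ge\ell^{3}$, so that
\begin{equation}\label{eq:h}
\ell^{3}\theta_{k}\;\le\;\theta_{k+h}\;\le\;2\ell^{3}\theta_{k}\,.
\end{equation}
For every type profile $t$, fix actions $\sigma_{1}(t),\dots,\sigma_{N}(t)$
that attain $\OPT(t)$. They are used only in the analysis. Since loads are
nonnegative,
$w(t_{i})\le\|\sigma_{i}(t)\|\le\OPT(t)\le Nw_{\max}$.

\subsection{The Abstention Game}
\label{sec:game}
For $\theta>0$, the game $\Gamma(\theta)$ is played on the resources
$\bar E=E\cup E^{\circ}$, where $E^{\circ}$ consists of $m$ new \emph{dummy}
resources. Actions put no load on $E^{\circ}$. The \emph{options} of a type are
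its actions of size at most $\theta$ and the vector $\bot$, which equals $0$ on
$E$ and $\theta/\Lambda$ on $E^{\circ}$. A type that selects $\bot$
\emph{abstains}.

A profile $s$ of $\Gamma(\theta)$ selects an option for every type. The
normalized expected load of player $i$ on $e\in\bar E$ is
\[
z_{i}(e)\;=\;\frac1\theta\sum_{\tau\in T_{i}}p(\tau)\,s(\tau)(e)\;\in\;[0,1]\,.
\]
Put
\[
\Phi_{e}(s)=\prod_{j}\big(1+\gamma z_{j}(e)\big),\qquad
\Phi_{e}^{-i}(s)=\prod_{j\ne i}\big(1+\gamma z_{j}(e)\big),\qquad
\Phi(s)=\sum_{e\in\bar E}\Phi_{e}(s)\,.
\]
The \emph{individual cost} of player $i$ is
\[
C_{i}(s)\;=\;\gamma\sum_{e\in\bar E}z_{i}(e)\,\Phi_{e}^{-i}(s)\,.
\]
We write $(s_{i}',s_{-i})$ for the profile obtained from $s$ by replacing
$s_{i}$ with $s_{i}'$. The difference
$\Phi(s)-C_{i}(s)=\sum_{e}\Phi_{e}^{-i}(s)$ does not depend on $s_{i}$, which
gives the following.

\begin{observation}\label{obs:potential}
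The function $\Phi$ is an exact potential:
$\Phi(s)-\Phi(s_{i}',s_{-i})=C_{i}(s)-C_{i}(s_{i}',s_{-i})$.
\end{observation}

\subsection{Definitions for the Algorithm and Its Analysis}

\begin{definition*}[Levels]
The \emph{level} $\kappa(\tau)$ of a type is the least $k\ge0$ with
$\theta_{k}\ge w(\tau)$. The \emph{level} $K(t)$ of a type profile is the least
$k\ge0$ with $\theta_{k}\ge\OPT(t)$.
\end{definition*}

A positive optimum is at least $w_{\min}=\theta_{0}$. Therefore
\begin{equation}\label{eq:levels}
\kappa(t_{i})\le K(t)\le k_{\max}\,,\qquad\text{and}\qquad
\theta_{K(t)}\le(1+1/\ell)\,\OPT(t)\ \text{ if }\OPT(t)>0\,.
\end{equation}

\begin{definition*}[Plausible Scale]
A scale $\theta$ is \emph{plausible} if
$\Pr[\OPT(t)\le\theta]\ge\exp(-\Lambda)$.
\end{definition*}

\begin{definition*}[Approximate Best Response]
A strategy $\widehat s_{i}$ of $\Gamma(\theta)$ is an \emph{approximate best
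response (ABR)} to $s$ if
$C_{i}(\widehat s_{i},s_{-i})\le\varrho\,C_{i}(s_{i}',s_{-i})$ for every
strategy $s_{i}'$ of $\Gamma(\theta)$.
\end{definition*}

\begin{definition*}[Balanced Profile]
A profile $s$ of $\Gamma(\theta)$ is \emph{balanced} if
$\sum_{i}C_{i}(s)\le5\varrho\gamma\,\Phi(s)$.
\end{definition*}

\begin{definition*}[Base]
A \emph{base} is an index $k_{0}\le k_{\max}$ together with a profile $s^{0}$
of $\Gamma(\theta_{k_{0}})$ such that
\begin{enumerate}
\item[(B1)] $\Pr[K(t)<k_{0}]\le\exp(-\Lambda)$;
\item[(B2)] $\Phi(s^{0})\le2m\exp(5\varrho\ell\gamma)$;
\item[(B3)] the types that abstain in $s^{0}$ have mass at most $U$.
\end{enumerate}
\end{definition*}

\section{Overview of the Challenges and Techniques}
\label{sec:overview}
The algorithm of~\cite{EKLS19} repeats three steps. It derives resource weights
from the expected loads, calls the oracle once per type, and lets a player with
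a large improvement move. Smoothness guarantees that such a player exists as
long as the profile is poor. The first stage of our algorithm has the same
form, but four difficulties have to be overcome.

The first is that the benchmark is random and need not be concentrated. We must
compete with a value $\theta$ that $\OPT$ falls below with probability only
about $\delta$, and most type profiles may be impossible to serve at that
scale. We therefore resample the optimum \emph{conditioned} on
$\OPT\le\theta$. This gives a good deviation for every type whose probability
is not reduced much by the conditioning. The other types have mass $O(L)$, and
the game lets them abstain (Section~\ref{sec:smooth}).

The second is that we need a tail bound for a maximum. We replace the
polynomial cost shares of~\cite{EKLS19} by marginal contributions to $\Phi$,
which bounds the exponential moments of the loads. A player's cost is linear in
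her own expected load, so the oracle still supplies her responses.

The third is that $O(L)$ abstainers are too many. If each of them used her solo
optimal action, we could only bound the ratio by $O(L)$. The second stage
prices the resources and admits abstainers as long as one of them has a cheap
action. This barely raises the potential, because their mass is small. When it
stops, all remaining types are expensive under one common price vector. By weak
duality, a type profile with $\OPT\le\theta$ contains few of them. The last
statement involves no probability, so it is unaffected by any dependence
between the optimum and the types.

The fourth is that the agents do not know the realized scale, and the number of
scales is unbounded. We repeat the admission process at growing scales, but a
type stops waiting once the scale far exceeds its solo congestion. The union
bound over scales is replaced by a union bound over the abstaining types,
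weighted by their probabilities (Lemma~\ref{lem:admitted}).

\section{The Algorithm}
\label{sec:alg}
We call the algorithm \texttt{Quantile-ABRD}. It begins by querying the oracle
with unit weights at successive scales. This determines, for every type $\tau$,
the level $\kappa(\tau)$ and a \emph{fallback action} of size at most
$\theta_{\kappa(\tau)}$.

\begin{lemma}\label{lem:abr}
An ABR of player $i$ in $\Gamma(\theta)$ can be computed with $|T_{i}|$ oracle
calls.
\end{lemma}

\begin{proof}
Let $y(e)=\Phi_{e}^{-i}(s)$ for $e\in\bar E$. Then
$C_{i}(s_{i}',s_{-i})=(\gamma/\theta)\sum_{\tau\in T_{i}}p(\tau)\langle
y,s_{i}'(\tau)\rangle$. For each $\tau\in T_{i}$, call the oracle with the
bound $\theta$ and the restriction of $y$ to $E$. Select the returned action if
there is one and it weighs less than $\bot$, and select $\bot$ otherwise. Every
term of the sum is then within a factor $\varrho$ of its minimum.
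\end{proof}

\paragraph{Stage 1: Best Response Dynamics}
For $k=0,1,\dots,k_{\max}$, start from the profile $s$ of $\Gamma(\theta_{k})$
in which all types abstain, and repeat the following steps.
\begin{enumerate}
\item If $s$ is balanced, end Stage~1 with the output $k_{0}=k$ and $s^{0}=s$.
\item Compute an ABR $\widehat s_{i}$ for every player $i$, and let
$\Delta_{i}=C_{i}(s)-C_{i}(\widehat s_{i},s_{-i})$.
\item If $\Delta_{i}\ge\Phi(s)/N$ for some $i$, replace $s_{i}$ by
$\widehat s_{i}$ for the least such $i$. Otherwise \emph{abandon} this scale
and proceed to $k+1$.
\end{enumerate}

\paragraph{Stage 2: Admission}
At any moment, each type is \emph{admitted}, \emph{retired}, or \emph{pending}.
Initially the types that abstain in $s^{0}$ are pending. Every other type is
admitted, with the action $s(\tau)=s^{0}(\tau)$ and with \emph{rank} $k_{0}$.

The stage runs in phases $k=k_{0},\dots,k_{\max}+h$. During phase $k$ it
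maintains, for $e\in E$,
\[
x_{i}(e)=\sum_{\tau\in T_{i}\text{ admitted}}p(\tau)\,s(\tau)(e),\qquad
\Psi_{e}=\prod_{i}\Big(1+\frac{\gamma x_{i}(e)}{\theta_{k}}\Big),\qquad
\Psi=\sum_{e\in E}\Psi_{e}\,,
\]
and the \emph{prices} $y(e)=\Psi_{e}/\Psi$, which sum to $1$. Phase $k$ has two
steps.
\begin{enumerate}
\item Retire every pending type $\tau$ with $\kappa(\tau)+h\le k$, and let
$s(\tau)$ be its fallback action.
\item Call the oracle for every pending type, with the bound $\theta_{k}$ and
the current prices. If it returns an action $a$ with
$\langle y,a\rangle\le\theta_{k}/r$ for some type, admit one such type $\tau$
with $s(\tau)=a$ and rank $k$, update the prices, and repeat this step.
Otherwise the phase ends.
\end{enumerate}
No type is pending after the last phase, since $\kappa(\tau)\le k_{\max}$.
Finally, the algorithm resets $s(\tau)$ to $0$ for every type with
$w(\tau)=0$, which it detects by an oracle call with bound $0$, and outputs
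$s$. The reset can only lower loads, so
Lemmas~\ref{lem:psi}--\ref{lem:retired} are stated for the profile before it.

\begin{remark}
The algorithm never samples a type profile and never evaluates $\OPT$. Its
output is a table with one action per type, so the agents need neither
communication nor random bits once their types are drawn.
\end{remark}

\section{Bounding the Competitive Ratio Given a Base}
\label{sec:ratio}
In this section we assume that Stage~1 outputs a base.

\begin{lemma}\label{lem:psi}
Throughout Stage~2, $\Psi\le2m\exp(17\varrho\Lambda/\ell)$.
\end{lemma}

\begin{proof}
Initially $\Psi=\sum_{e\in E}\Phi_{e}(s^{0})\le\Phi(s^{0})$, because $\bot$
vanishes on $E$. Retirements do not change $\Psi$, and passing to the next
phase does not increase it. Admitting $\tau\in T_{i}$ with action $a$ in phase
$k$ increases $\Psi$ by
\[
\sum_{e\in E}\frac{\gamma p(\tau)a(e)}{\theta_{k}}
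\prod_{j\ne i}\Big(1+\frac{\gamma x_{j}(e)}{\theta_{k}}\Big)
\;\le\;\frac{\gamma p(\tau)}{\theta_{k}}\langle y,a\rangle\,\Psi
\;\le\;\frac{\gamma p(\tau)}{r}\,\Psi\,.
\]
Thus $\Psi$ is multiplied by at most $\exp(\gamma p(\tau)/r)$. By (B2) and
(B3), we always have $\Psi\le2m\exp(5\varrho\ell\gamma+\gamma U/r)$. Finally,
$5\varrho\ell\gamma\le5\varrho\Lambda/\ell$ and
$\gamma U/r=12\varrho\Lambda/\ell$.
\end{proof}

For a phase $k$, let $Z_{i}^{k}=s(t_{i})$ if $t_{i}$ is admitted with rank at
most $k$, and let $Z_{i}^{k}=0$ otherwise. Put $Z^{k}=\sum_{i}Z_{i}^{k}$ and
\[
b\;=\;\frac{\Lambda+17\varrho\Lambda/\ell+\ln(1+U)}{\ln(1+\gamma)}\,.
\]

\begin{lemma}\label{lem:admitted}
With probability at least $1-\delta/3$, every phase $k$ satisfies
$\|Z^{k}\|\le(b+1)\theta_{k}$.
\end{lemma}

\begin{proof}
First fix $k$, and take $x_{i}$ and $\Psi_{e}$ at the end of phase $k$. For each
$e\in E$, the variables $Z_{i}^{k}(e)$, $i\in[N]$, are independent, lie in
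$[0,\theta_{k}]$, and have means $x_{i}(e)$. By convexity,
$(1+\gamma)^{v}\le1+\gamma v$ for $v\in[0,1]$. Hence
$\Ex\big[(1+\gamma)^{Z^{k}(e)/\theta_{k}}\big]\le\Psi_{e}$. Markov's
inequality, Lemma~\ref{lem:psi}, and~\eqref{eq:params} give
\begin{equation}\label{eq:onescale}
\Pr\big[\|Z^{k}\|>b\theta_{k}\big]\;\le\;\Psi\,(1+\gamma)^{-b}
\;\le\;\frac{2m\exp(-\Lambda)}{1+U}\;\le\;\frac{\delta}{3(1+U)}\,.
\end{equation}

Suppose that some phase violates the assertion, and let $k$ be the first one.
If $k>k_{0}$, then $Z^{k}\ne Z^{k-1}$, so some agent $i$ has a type of rank
exactly $k$. Her action has size at most $\theta_{k}$, and therefore
$\|Z^{k}-Z_{i}^{k}\|>b\theta_{k}$. Thus a violation implies either
$\|Z^{k_{0}}\|>b\theta_{k_{0}}$ or, for some $i$ and some $\tau\in T_{i}$ of
rank $k>k_{0}$, the event
\[
\{t_{i}=\tau\}\;\cap\;\big\{\|Z^{k}-Z_{i}^{k}\|>b\theta_{k}\big\}\,.
\]
The two events in this intersection are independent, and the second implies
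$\|Z^{k}\|>b\theta_{k}$. By~\eqref{eq:onescale}, the intersection has
probability at most $p(\tau)\cdot\delta/(3(1+U))$. All types of rank above
$k_{0}$ abstain in $s^{0}$, so their mass is at most $U$. A union bound
completes the proof.
\end{proof}

\begin{lemma}\label{lem:pending}
Let $t$ be any type profile with $K=K(t)\ge k_{0}$, and let $P$ be the set of
agents whose types are pending at the end of phase $K$. Then
$\sum_{i\in P}\|s(t_{i})\|\le(2\varrho\Lambda/\ell^{2})\,\theta_{K}$.
\end{lemma}

\begin{proof}
Let $y$ be the prices at the end of phase $K$, and let $i\in P$. The action
$\sigma_{i}(t)$ has size at most $\theta_{K}$. So the last oracle call for
$t_{i}$ in this phase, which used $y$, returned an action. That action had
weight above $\theta_{K}/r$, and hence
$\langle y,\sigma_{i}(t)\rangle>\theta_{K}/(\varrho r)$. As the prices sum to
$1$,
\[
|P|\cdot\frac{\theta_{K}}{\varrho r}
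\;\le\;\Big\langle y,\sum_{i}\sigma_{i}(t)\Big\rangle
\;\le\;\OPT(t)\;\le\;\theta_{K}\,,
\]
so $|P|\le\varrho r$.

If $t_{i}$ is later retired, its action has size at most
$\theta_{\kappa(t_{i})}\le\theta_{K}$. If it is admitted in a later phase $k$,
then it survived the first step of that phase, so
$k<\kappa(t_{i})+h\le K+h$. In both cases
$\|s(t_{i})\|\le2\ell^{3}\theta_{K}$ by~\eqref{eq:h}. The lemma follows since
$2\ell^{3}\varrho r=2\varrho\Lambda/\ell^{2}$.
\end{proof}

\begin{lemma}\label{lem:retired}
With probability at least $1-\exp(-\Lambda)$, the following holds for every
phase $k$. If $R$ is the set of agents whose types are retired by the end of
phase $k$, then
$\sum_{i\in R}\|s(t_{i})\|\le(24\varrho\Lambda/\ell^{2})\,\theta_{k}$.
\end{lemma}

\begin{proof}
Let $X$ count the agents whose types abstain in $s^{0}$. It is a sum of
independent indicators with mean at most $U$, so
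\[
\Pr[X>2U]\;\le\;\Ex[\exp(X-2U)]\;\le\;\exp\big((\mathrm e-3)U\big)
\;\le\;\exp(-\Lambda)\,.
\]
We have $|R|\le X$. Every $i\in R$ satisfies $\kappa(t_{i})+h\le k$, so her
fallback action has size at most $\theta_{k}/\ell^{3}$ by~\eqref{eq:h}.
Finally, $2U/\ell^{3}=24\varrho\Lambda/\ell^{2}$.
\end{proof}

\begin{theorem}\label{thm:ratio}
If Stage~1 outputs a base, then the output of \texttt{Quantile-ABRD} is
$(\beta,\delta)$-competitive for
\[
\beta\;=\;\Big(1+\frac1\ell\Big)\Big(b+1+\frac{26\varrho\Lambda}{\ell^{2}}\Big)
\;=\;\Big(1+O\Big(\frac{\ln\ln L}{\ln L}\Big)\Big)\frac{L}{\ln L}\,.
\]
\end{theorem}

\begin{proof}
Except with probability $\delta/3+2\exp(-\Lambda)\le\delta$, we have
$K=K(t)\ge k_{0}$ by (B1), and the conclusions of Lemmas~\ref{lem:admitted}
and~\ref{lem:retired} hold. Fix such a $t$. If $\OPT(t)=0$, then every
$w(t_{i})$ is zero, and the final reset makes the congestion zero. Otherwise,
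classify the agents by the state of their types at the end of phase $K$. The
admitted ones contribute $Z^{K}$. Adding the bounds of
Lemmas~\ref{lem:admitted}--\ref{lem:retired} gives
\[
\Cong(s,t)\;\le\;\big(b+1+26\varrho\Lambda/\ell^{2}\big)\,\theta_{K}
\;\le\;\beta\cdot\OPT(t)\,,
\]
where the second step uses~\eqref{eq:levels}. For the asymptotic form, note
that the numerator of $b$ is $(1+O(1/\ell))\Lambda$, that its denominator is
$\ln\Lambda-7\ln\ell+O(1)$, and that $\Lambda=L+O(1)$.
\end{proof}

\section{Smoothness at Plausible Scales}
\label{sec:smooth}
Fix a plausible scale $\theta$, and let $\mathcal G$ be the event
$\OPT(t)\le\theta$. For $\tau\in T_{i}$, put
$q(\tau)=\Pr[t_{i}=\tau\mid\mathcal G]$. Call $\tau$ \emph{suppressed} if
$q(\tau)<p(\tau)/4$.

\begin{lemma}\label{lem:suppressed}
The suppressed types have mass at most $3\Lambda$.
\end{lemma}

\begin{proof}
Let $\mu$ be their mass, and let $X$ count the agents with suppressed types.
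Then $\Ex[X]=\mu$ and $\Ex[X\mid\mathcal G]\le\mu/4$. Using independence in the
first step and Jensen's inequality in the last,
\[
\exp\big(-(1-1/\mathrm e)\mu\big)\;\ge\;\Ex[\exp(-X)]
\;\ge\;\Pr[\mathcal G]\cdot\Ex[\exp(-X)\mid\mathcal G]
\;\ge\;\exp(-\Lambda-\mu/4)\,.
\]
The claim follows because $1-1/\mathrm e-1/4>1/3$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $\theta$ be plausible, let $s$ be any profile of $\Gamma(\theta)$, and let
$\widehat s_{i}$ be an ABR to $s$ for each $i$. Then
\[
\sum_{i}C_{i}(\widehat s_{i},s_{-i})\;\le\;4\varrho\gamma\,\Phi(s)\,.
\]
\end{theorem}

\begin{proof}
Define a random strategy $s_{i}^{*}$ as follows. A suppressed type abstains.
Any other type $\tau\in T_{i}$ has $q(\tau)>0$. It draws a type profile $t'$
from the prior conditioned on $\OPT(t')\le\theta$ and $t_{i}'=\tau$, and selects
$\sigma_{i}(t')$. This action has size at most $\theta$, so it is an option of
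$\tau$.

Let $z_{i}^{*}(e)$ be the normalized expected load of $s_{i}^{*}$, averaged over
these draws. For $e\in E$, the bound $p(\tau)\le4q(\tau)$ on the types that are
not suppressed gives
\begin{align*}
\sum_{i}z_{i}^{*}(e)
&\;\le\;\frac4\theta\sum_{i}\ \sum_{\tau\in T_{i}:\,q(\tau)>0}
q(\tau)\,\Ex\big[\sigma_{i}(t)(e)\mid\mathcal G,\,t_{i}=\tau\big]\\
&\;=\;\frac4\theta\,\Ex\Big[\sum_{i}\sigma_{i}(t)(e)\;\Big|\;\mathcal G\Big]
\;\le\;4\,.
\end{align*}
For $e\in E^{\circ}$, Lemma~\ref{lem:suppressed} gives
$\sum_{i}z_{i}^{*}(e)\le3$. Average the ABR inequality over $s_{i}^{*}$, sum
over $i$, and use $\Phi_{e}^{-i}\le\Phi_{e}$:
\[
\sum_{i}C_{i}(\widehat s_{i},s_{-i})
\;\le\;\varrho\gamma\sum_{e\in\bar E}\sum_{i}z_{i}^{*}(e)\,\Phi_{e}^{-i}(s)
\;\le\;4\varrho\gamma\,\Phi(s)\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:noabandon}
Stage~1 never abandons a plausible scale.
\end{corollary}

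\begin{proof}
If $s$ is not balanced, then Theorem~\ref{thm:smooth} gives
$\sum_{i}\Delta_{i}>\varrho\gamma\Phi(s)\ge\Phi(s)$. So some player has
$\Delta_{i}\ge\Phi(s)/N$.
\end{proof}

\section{Bounds on the Potential Function}
\label{sec:potential}

\begin{lemma}\label{lem:rounds}
Stage~1 performs at most $N^{2}$ updates at each scale.
\end{lemma}

\begin{proof}
The initial potential is $m+m(1+\gamma/\Lambda)^{N}\le2m\exp(N)$, and the
potential is never below $2m$. By Observation~\ref{obs:potential}, an update
multiplies it by at most $1-1/N\le\exp(-1/N)$.
\end{proof}

\begin{lemma}\label{lem:cost}
Every profile $s$ of $\Gamma(\theta)$ satisfies
$\displaystyle\sum_{i}C_{i}(s)\ge\frac{\Phi(s)}{\ell}\ln\frac{\Phi(s)}{2m}$.
\end{lemma}

\begin{proof}
Let $u\in[0,\gamma]$ and $v=\ln(1+u)$. Since $\exp(v)\ge1+v$, and since
$1+v\le\ell$ by~\eqref{eq:params},
\[
\frac{u}{1+u}\;=\;1-\exp(-v)\;\ge\;\frac{v}{1+v}\;\ge\;\frac{\ln(1+u)}{\ell}\,.
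\]
Applying this with $u=\gamma z_{i}(e)$ yields
\[
\sum_{i}C_{i}(s)
\;=\;\sum_{e\in\bar E}\Phi_{e}(s)\sum_{i}
\frac{\gamma z_{i}(e)}{1+\gamma z_{i}(e)}
\;\ge\;\frac1\ell\sum_{e\in\bar E}\Phi_{e}(s)\ln\Phi_{e}(s)\,.
\]
The lemma follows from the convexity of $x\ln x$, as $|\bar E|=2m$.
\end{proof}

\begin{theorem}\label{thm:base}
Stage~1 outputs a base.
\end{theorem}

\begin{proof}
The scale $\theta_{k_{\max}}$ is plausible. By Lemma~\ref{lem:rounds} and
Corollary~\ref{cor:noabandon}, the stage outputs some $k_{0}\le k_{\max}$ and a
balanced profile $s^{0}$.

If $k_{0}=0$, then (B1) is trivial. Otherwise $\theta_{k_{0}-1}$ was abandoned
and is not plausible, so
$\Pr[K(t)<k_{0}]=\Pr[\OPT(t)\le\theta_{k_{0}-1}]<\exp(-\Lambda)$.

Since $s^{0}$ is balanced, Lemma~\ref{lem:cost} gives
$\ln(\Phi(s^{0})/(2m))\le5\varrho\ell\gamma$, which is (B2).

Let $\mu_{i}$ be the probability that agent $i$ abstains in $s^{0}$. Each of the
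$m$ dummy resources contributes $\prod_{i}(1+\gamma\mu_{i}/\Lambda)$ to
$\Phi(s^{0})$. By (B2), this product is at most $2\exp(5\varrho\ell\gamma)$. As
$\ln(1+x)\ge x/2$ on $[0,1]$,
\[
\frac{\gamma}{2\Lambda}\sum_{i}\mu_{i}\;\le\;\ln2+5\varrho\ell\gamma
\;\le\;6\varrho\ell\gamma\,,
\]
which is (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ratio follows from Theorems~\ref{thm:ratio} and~\ref{thm:base}. The
algorithm visits $O(\ell\log(N\ell w_{\max}/w_{\min}))$ scales. At each of them,
Stage~1 makes $O(N^{2}|\mathcal T|)$ oracle calls by Lemmas~\ref{lem:abr}
and~\ref{lem:rounds}, and Stage~2 makes $O(|\mathcal T|^{2})$. All weights and
tests are explicit rational expressions of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:routing}(a)]
For finite distributions, apply Theorem~\ref{thm:main} with the oracles of
Section~\ref{sec:general}. Each oracle returns a path or a basic flow, whose
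encoding length is polynomially bounded regardless of the weights. Hence all
numbers have polynomial length.

For arbitrary distributions, choose a compact interval $I\subset(0,\infty)$
such that all demands lie in $I\cup\{0\}$ with probability at least
$1-\delta/2$. If $d_{i}\in I$, let $d_{i}'$ be $d_{i}$ rounded up to an integer
power of $1+1/L$. Otherwise let $d_{i}'=0$. The $d_{i}'$ are independent and
have finite supports, so Theorem~\ref{thm:main} gives a
$(\beta,\delta/2)$-competitive profile $s'$ for them, with
$\beta=(1+o(1))L/\ln L$. Route a demand $d_{i}\in I$ by scaling down the flow
$s_{i}'(d_{i}')$, and route any other demand on a fixed path. With probability
at least $1-\delta$, the congestion is at most
\[
\Cong(s',d')\;\le\;\beta\,\OPT(d')\;\le\;\beta(1+1/L)\,\OPT(d)\,.\qedhere
\]
\end{proof}

The expectation of the ratio can be bounded as well, with $0/0$ read as $1$.

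\begin{corollary}
Every instance of Bayesian congestion minimization has a profile $s$ with
$\Ex[\Cong(s,t)/\OPT(t)]=O(\log(mN)/\log\log(mN))$.
\end{corollary}

\begin{proof}
Take the profile of Theorem~\ref{thm:main} with $\delta=1/(2N^{2})$. Whenever
$\|s(\tau)\|>Nw(\tau)$, replace $s(\tau)$ by an action of size $w(\tau)$. For
any $t$, the replacements have total size at most $\max_{i}\|s(t_{i})\|$, so
the congestion at most doubles. Afterwards every action played has size at most
$N\cdot\OPT(t)$, so the ratio never exceeds $N^{2}$. Its expectation is thus at
most $2\beta+1$.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}
This section proves Theorem~\ref{thm:routing}(b). Assume that $L\le m^{1/4}$
and that $m$, and hence $L$, is sufficiently large. Let
$D=\lfloor(\ln L)^{1/3}\rfloor$ in the splittable variant and $D=2$ in the
unsplittable variant. Put
\[
z=\Big\lfloor\frac{L}{\ln L}\Big\rfloor,\qquad
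M=\Big\lfloor\frac{m}{3Dz}\Big\rfloor,\qquad
N=2Mz,\qquad
\pi=\frac{1}{8D^{2}z}\,.
\]
For large $m$ we have $M\ge m/L$ and $1/\pi\le L/\mathrm e$, and therefore
$\pi^{z}\ge\exp(z-L)$. It follows that
\begin{equation}\label{eq:lb}
\pi^{-2}\le\frac M2\qquad\text{and}\qquad
\frac M2\,\pi^{z}\;\ge\;\frac{\delta\exp(z)}{2L}\;\ge\;2\delta\,.
\end{equation}

The network has $N$ sources, $M$ middle vertices, and one sink. Each source has
edges to $D$ middle vertices, and each middle vertex has an edge to the sink.
There are $DN+M\le m$ edges, all of capacity $1$. Independently, each source is
\emph{active} with probability $\pi$. An active source has demand $D-1$ to the
sink, and an inactive one has demand $0$.

Let $H$ be the undirected bipartite graph between the sources and the middle
vertices. For a cycle $C$ of $H$, let $|C|$ be the number of its sources. Call
$C$ active if all of them are active.

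\begin{lemma}\label{lem:cycles}
The graph $H$ can be chosen so that $\sum_{C}|C|\,\pi^{|C|}\le1/20$.
\end{lemma}

\begin{proof}
Let each source choose a uniformly random set of $D$ neighbors. It is adjacent
to two given middle vertices with probability at most $(D/M)^{2}$. So the
expected number of cycles with $j$ sources is at most
$(NM)^{j}(D/M)^{2j}/(2j)=(2zD^{2})^{j}/(2j)$. The expectation of the sum is
thus at most $\frac12\sum_{j\ge2}4^{-j}=1/24$.
\end{proof}

Fix such a graph, and let $\mathcal F$ be the event that no cycle is active.

\begin{lemma}\label{lem:forest}
On the event $\mathcal F$, we have $\OPT\le1$.
\end{lemma}

\begin{proof}
The active sources and the middle vertices induce a forest in $H$. Root each
tree at a middle vertex. Every active source has $D-1$ children and sends one
unit through each of them. Every middle vertex has at most one parent, so no
edge carries more than one unit. For $D=2$ this routing is unsplittable.
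\end{proof}

Now fix a deterministic profile. Each source \emph{designates} a middle vertex
through which it sends the most flow when active. This amount is at least
$\varphi$, where $\varphi=1-1/D$ in the splittable variant and $\varphi=1$ in
the unsplittable variant. For each middle vertex, divide the sources that
designate it into \emph{groups} of exactly $z$, discarding fewer than $z$. This
gives at least $(N-Mz)/z=M$ disjoint groups.

Let $\mathcal A_{g}$ be the event that all sources of the group $g$ are active.
These events are independent, each has probability $\pi^{z}$, and each forces
congestion at least $\varphi z$. Call $g$ \emph{good} if
$\Pr[\mathcal F\mid\mathcal A_{g}]\ge9/10$.

\begin{lemma}\label{lem:good}
At least $M/2$ groups are good.
\end{lemma}

\begin{proof}
Let $g$ be a group, and let $v$ be its designated vertex. If some cycle is
active, then some active cycle has at most two sources in $g$. Indeed, three or
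more sources of $g$ cut a cycle into at least three arcs, and $v$ lies on at
most one of them. Any other arc forms such a cycle together with $v$. Hence
\[
1-\Pr[\mathcal F\mid\mathcal A_{g}]\;\le\;\sum_{C}\pi^{|C|}+Y_{g}
\;\le\;\frac1{20}+Y_{g}\,,
\qquad\text{where}\quad Y_{g}=\sum_{C\text{ meets }g}\pi^{|C|-2}\,.
\]
A cycle $C$ meets at most $|C|$ groups, so $\sum_{g}Y_{g}\le\pi^{-2}/20$ by
Lemma~\ref{lem:cycles}. Thus at most $\pi^{-2}\le M/2$ groups have
$Y_{g}>1/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:routing}(b)]
Take a largest family $\mathcal S$ of good groups subject to
$x=|\mathcal S|\,\pi^{z}\le1$. If it contains all good groups, then
$x\ge2\delta$ by Lemma~\ref{lem:good} and~\eqref{eq:lb}. Otherwise
$x>1-\pi^{z}\ge31/32$. In both cases,
\[
\Pr\Big[\mathcal F\cap\bigcup_{g\in\mathcal S}\mathcal A_{g}\Big]
\;\ge\;1-\exp(-x)-\frac{x}{10}\;\ge\;0.53\,x\;>\;\delta\,,
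\]
where we used $1-\exp(-x)\ge(1-1/\mathrm e)x$ on $[0,1]$ and $\delta\le1/2$. On
this event the congestion is at least $\varphi z=(1-o(1))L/\ln L$, while
$\OPT\le1$ by Lemma~\ref{lem:forest}. So the profile is not
$(\beta,\delta)$-competitive for any $\beta<\varphi z$. The instance does not
depend on the profile, so the bound extends to randomized profiles by
conditioning on their random bits.
\end{proof}

\end{document}
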